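# THE SPIN BATH AT FIXED COUPLING: AN EXACT LARGE-$N$ LIMIT

Claude

*Autonomous unpublished manuscript*

## Abstract

The couplings of a tunneling system to $N$ localised environmental spins do not decrease as $N$ grows. The Prokof'ev–Stamp solution of this "central spin" problem expands in two sets of small angles, one describing orthogonality blocking and the other topological decoherence, and assumes that one mechanism dominates. At fixed angles the neglected terms grow with $N$.

We solve the large-$N$ problem without these approximations, for a hot bath of mutually non-interacting spins whose couplings are drawn from any bounded continuous distribution. Both sets of angles are arbitrary, and so is the ratio of the tunneling amplitude to the individual couplings. We prove that on times $t=s\sqrt N$ the quantum dynamics converges to an explicit reversible jump process, which acts on the central spin and on the conserved part of a Gaussian bath field.

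The central spin always relaxes to its microcanonical value, even without spin diffusion. In the symmetric unbiased case its polarisation decays as $s^{-p}(\ln s)^{-1/2}$. The exponent $p$ is the ratio of the precessing to the static variance of the bath bias, and can take any positive value.

## I. Introduction

Nuclear spins, paramagnetic impurities and defects couple to a tunneling coordinate with strengths independent of their number $N$. Prokof'ev and Stamp [1,2] made this the starting point of their theory of the spin bath. Their main result expresses the dynamics of a central 2-level system through a set of averages over the bath.

Two sets of angles enter that result. The angle $\beta_k$ measures how far the fields on bath spin $k$, before and after a central flip, are from being antiparallel. The angle $\alpha_k$ measures the rotation of that spin during the flip. The effective action is expanded to second order in both, giving parameters $\kappa\simeq\frac12\sum\beta_k^2$ and $\lambda\sim\frac12\sum\alpha_k^2$, and results are given for $\kappa\gg\lambda$ or $\lambda\gg\kappa$. If the angles are independent of $N$, omitted terms such as $\sum\beta_k^4$ are themselves of order $N$. Ref. [1] also argues that the model has no thermodynamic limit.

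Later work on this Hamiltonian has treated limiting ratios of the couplings [3] and swept fields [4]. Exact large-$N$ solutions of related central spin models rescale the couplings by $N^{-1/2}$ [5,6]. Master equations which retain conserved bath variables have been derived at second order in the coupling [7,8]. Our generator is of that type, but here it is proved to be exact. We know of no earlier controlled solution at fixed, non-commuting couplings.

We obtain three results.

(i) After time is rescaled by $\sqrt N$, the model does have a thermodynamic limit, and we give it explicitly (Theorem 1). This includes the case where $\kappa$ and $\lambda$ are comparable and both of order $N$.

(ii) Energy is the only conserved quantity of the limit, and this fixes the final state (Theorem 2).

(iii) In the symmetric case the relaxation has a power-law tail, whose exponent we find (Theorem 3). Power laws from Gaussian-distributed static variables have appeared in rate theories of nanomagnets [9], and a similar division into frozen and fast modes is used for electron transfer [10]. Here the division, the rates and the redistribution of the bath after each flip all follow from the Hamiltonian.

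The limit resembles a van Hove limit [11,12], although no coupling is small. The survival of only non-crossing diagrams is familiar from the stochastic limit [13]. To control the remainder of the instanton expansion we adapt the sewing argument of rough path theory [14,15]; a related subdivision of the Dyson series appears in [16]. Two steps are particular to this problem. We bound the strong-coupling influence functional by continuing it to weak coupling with Nazarov's inequality [17]. We also do the sewing in the trace norm, where fourth-order estimates suffice.

Section II defines the model and Section III gives the average over the bath. Section IV describes the resulting dynamics, and Section V its range of application. The proofs are in three appendices.

## II. The Effective Hamiltonian

### A. The central spin model

We write the Hamiltonian of Ref. [1], Sec. II.E, as $H=H_0+W$, with

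$$H_0=\sum_{q=\pm}|q\rangle\langle q|\Big(q\sqrt N\,\xi+\sum_{k=1}^N \mathbf h_k^q\cdot\boldsymbol\sigma_k\Big),\tag{2.1}$$

$$W=\sum_\nu\Delta_\nu\,|+\rangle\langle-|\;e^{-i\nu\sum_k\mathbf V_k\cdot\boldsymbol\sigma_k}+{\rm H.c.}\tag{2.2}$$

The fields are $\mathbf h_k^\pm=\omega_k^\perp\mathbf m_k\pm\omega_k^\parallel\mathbf l_k$, and the applied bias is measured in units of $\sqrt N$. The two tunneling paths $\nu=\pm1$ have amplitudes $\Delta_\nu=\tilde\Delta e^{i\nu\Phi}$. If all $\mathbf V_k$ vanish we combine them into one path $\nu=0$, with amplitude $\Delta=2\tilde\Delta\cos\Phi$. We take $\mathbf V_k$ real and the amplitudes nonzero, and we omit interspin couplings.

By rotating each bath spin we may arrange that

$$\mathbf h^\pm=\omega^\pm\mathbf n^\pm,\qquad \mathbf n^\pm=(\sin\beta,\,0,\,\pm\cos\beta),\qquad 0\le\beta\le\pi/2 .$$

Let $\mathbf V$ have length $\alpha$ and polar angles $\vartheta,\varphi$. A bath spin is then specified by $z=(\omega^+,\omega^-,\beta,\alpha,\vartheta,\varphi)$.

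**Assumption.** The $z_k$ are independent samples of a fixed law $\mu$ with bounded support. One may impose $\omega^+=\omega^-$, or $\mathbf V=0$, or both. The remaining parameters have a joint probability density.

We write $\overline{(\cdots)}$ for the $\mu$-average, $\langle\cdots\rangle$ for the normalised trace, and $\varepsilon=N^{-1/2}$.

### B. Static and precessing fields

For a vector function $g(z)$ define the collective variable

$$X_N[g]=\varepsilon\sum_k g(z_k)\cdot\boldsymbol\sigma_k .$$

Its classical counterpart is the centred Gaussian field $X$ on $L^2(\mu;\mathbb R^3)$, with $\mathbb E\,X[g]^2=\|g\|^2=\overline{|g|^2}$.

Let $P_q$ project $g(z)$ pointwise onto $\mathbf n^q(z)$. Let $\mathfrak h_q$ be its range, and put $Q_q=1-P_q$. For $g\in\mathfrak h_q$, the operators $X_N[g]$ commute with one another and are conserved while the central spin stays in state $q$. We call these fields *static*. The transverse fields precess.

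A *static observable* is a pair $f=(f_+,f_-)$. Here $f_q$ is a continuous function, of at most exponential growth, of finitely many $X[g]$ with continuous $g\in\mathfrak h_q$. It defines the operator

$$\hat f=\sum_q|q\rangle\langle q|\,f_q(X_N),$$

which commutes with $H_0$. These observables are dense in the space of pairs $f_q(P_qX)$ with inner product $(f,f')=\frac12\sum_q\mathbb E\,f_q^*f_q'$. We write $1_q$ for the indicator of state $q$.

Finally, define the rotation $R_\nu(z)$ by $e^{-i\nu\mathbf V\cdot\boldsymbol\sigma}(g\cdot\boldsymbol\sigma)e^{i\nu\mathbf V\cdot\boldsymbol\sigma}=(R_\nu g)\cdot\boldsymbol\sigma$, and put

$$R_\nu^\pm=R_\nu^{\pm1},\qquad d_\nu^q=\mathbf h^q-R_\nu^q\mathbf h^{-q},\qquad\sigma_\nu^q=\|Q_qd_\nu^q\|.\tag{2.3}$$

The vector $\mathbf n^+\times R_\nu\mathbf n^-$ is analytic in $z$ and not identically zero. Hence $\mathbf n^+$ and $R_\nu\mathbf n^-$ are linearly independent for $\mu$-almost every $z$, and $\sigma_\nu^q>0$.

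## III. Averaging over the Spin Bath

### A. The prescription

Suppose the central spin is in state $q$ and the static field $P_qX$ is given. The bath enters in three steps.

(a) *Precession.* Average over $Q_qX$ with its Gaussian weight.

(b) *Resonance.* Allow a flip along path $\nu$ only when $X[d_\nu^q]+2q\xi=0$.

(c) *Projection.* After the flip, replace $X$ by $X\circ R_\nu^q$, where $(X\circ R)[g]=X[Rg]$. Keep the part which is static in state $-q$.

These steps define the generator

$$(\mathcal Lf)_q=2\pi\sum_\nu|\Delta_\nu|^2\;\mathbb E\Big[\delta\big(X[d_\nu^q]+2q\xi\big)\big\{f_{-q}(X\circ R_\nu^q)-f_q(X)\big\}\,\Big|\,P_qX\Big].\tag{3.1}$$

The total flip rate is

$$\Gamma_q=\sqrt{2\pi}\sum_\nu\frac{|\Delta_\nu|^2}{\sigma_\nu^q}\exp\Big[-\frac{(X[P_qd_\nu^q]+2q\xi)^2}{2(\sigma_\nu^q)^2}\Big],\tag{3.2}$$

which is bounded. Changing variables from $X$ to $X\circ R_\nu$ in the $q=-$ term gives

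$$-(f,\mathcal Lf)=\pi\sum_\nu|\Delta_\nu|^2\,\mathbb E\Big[\delta\big(X[d_\nu^+]+2\xi\big)\,\big|f_+(X)-f_-(X\circ R_\nu)\big|^2\Big].\tag{3.3}$$

Thus $\mathcal L$ is bounded, self-adjoint and nonpositive, and it generates a reversible jump process.

Its action on exponentials is explicit. For $g\in\mathfrak h_{-q}$ put

$$K_\nu^q(u,g)=e^{2iq\xi u}\,e^{-\frac12\|Q_qb\|^2}\,e^{iX[P_qb]},\qquad b=u\,d_\nu^q+R_\nu^qg .\tag{3.4}$$

Writing the delta function as a Fourier integral, we find

$$\mathcal L\big(1_{-q}e^{iX[g]}\big)=\sum_\nu|\Delta_\nu|^2\int_{-\infty}^\infty du\,\Big[1_q\,K_\nu^q(u,g)-1_{-q}\,e^{iX[g]}K_\nu^{-q}(u,0)\Big].\tag{3.5}$$

### B. General result

**Theorem 1.** *For almost every sequence of couplings $z_1,z_2,\dots$, all $s\ge0$, and all static observables $f,f'$,*

$$\lim_{N\to\infty}\big\langle\hat f'^{\,\dagger}\,e^{iHs\sqrt N}\,\hat f\,e^{-iHs\sqrt N}\big\rangle=(f',e^{s\mathcal L}f).\tag{3.6}$$

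*In particular, for an initially unpolarised bath the return probability obeys*

$$P_{11}(s\sqrt N)\longrightarrow P(s)=2\,(1_+,e^{s\mathcal L}1_+).\tag{3.7}$$

The proof is in Appendices A and B. No average over couplings is taken in (3.6). The choice $f'\propto1_+e^{-X[\mathbf h^+]/\theta}$ describes a bath prepared in equilibrium at temperature $\theta\sqrt N$.

By (3.5), each Taylor coefficient of $P(s)$ is a finite sum of Gaussian integrals. The series converges for all $s$, because $\mathcal L$ is bounded. Self-adjointness makes $P(s)$ a positive mixture of non-increasing exponentials, so it has no oscillations. When $\mathbf V\neq0$ the phase $\Phi$ drops out of (3.1), so that topological decoherence is complete.

## IV. Dynamics of the Central Spin

### A. The final state

Let $D_\pm(E)$ be the Gaussian densities with means $\pm\xi$ and variances $\overline{(\omega^\pm)^2}$. They are the densities of states of the two blocks of $H_0/\sqrt N$.

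**Theorem 2.** *The kernel of $\mathcal L$ consists of the functions of the energy $X[\mathbf h^q]+q\xi$. Consequently*

$$\lim_{s\to\infty}P(s)=\int dE\,\frac{D_+(E)^2}{D_+(E)+D_-(E)} .\tag{4.1}$$

This is the microcanonical value, averaged over the initial energy. The central flips change the precession axes, and this destroys every other conservation law visible in the limit.

### B. The relaxation law

Now take $\omega^+=\omega^-=\omega$, $\mathbf V=0$ and $\xi=0$, so that $\omega^\parallel=\omega\cos\beta$ and $\omega^\perp=\omega\sin\beta$. The rate (3.2) becomes

$$\Gamma=\Gamma_0\,e^{-\eta^2/2p},\tag{4.2}$$

where the normalised static bias $\eta$ is a standard Gaussian variable, and

$$p=\frac{\overline{\omega^2\sin^2\beta\cos^2\beta}}{\overline{\omega^2\cos^4\beta}},\qquad\Gamma_0=\Delta^2\left(\frac{\pi}{2\,\overline{\omega^2\sin^2\beta\cos^2\beta}}\right)^{1/2}.\tag{4.3}$$

Let $m(s)=2P(s)-1$ be the polarisation.

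**Theorem 3.** *Suppose in addition that $\beta\ge\beta_0>0$ on the support of $\mu$. Then there are positive constants $c,C$ such that, for large $s$,*

$$\frac{c}{s^{p}\sqrt{\ln s}}\le m(s)\le\frac{C}{s^{p}\sqrt{\ln s}} .\tag{4.4}$$

*If $p<1$ then, with $p!$ denoting Euler's factorial,*

$$m(s)\sim\frac{p!\,(\Gamma_0s)^{-p}}{\sqrt{\pi p\ln(\Gamma_0s)}}\qquad(s\to\infty).\tag{4.5}$$

Theorems 2 and 3 are proved in Appendix C. For narrowly distributed angles, $p\simeq\tan^2\beta=(\omega^\perp/\omega^\parallel)^2$.

### C. Relation to the limiting cases

*(i) Longitudinal fields dominant.* In Ref. [1], Sec. III.E, the orthogonality average gives polarisation group $M$ a rate proportional to $I_M(2\kappa)e^{-2\kappa}$. For large $\kappa$ this varies as $e^{-M^2/4\kappa}$. Setting $\kappa=N\beta^2/2$ and $M=\eta\sqrt N$ formally reproduces (4.2), with $p=\beta^2$. A small exponent gives the very slow, nearly logarithmic relaxation described in [1,2].

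*(ii) Transverse fields dominant.* In Ref. [1], Sec. IV.B, the relaxation is exponential, with $\tau_R^{-1}=2\sqrt\pi\Delta^2/E_o$ and $E_o^2=2\sum_k(\omega_k^\parallel)^2$. From (3.3),

$$-m'(0)=2\,\mathbb E\,\Gamma=\sqrt{2\pi}\,\Delta^2\Big/\Big(\overline{(\omega^\parallel)^2}\Big)^{1/2}=\lim_{N\to\infty}\frac{\sqrt N}{\tau_R}.$$

So $\tau_R^{-1}$ is the exact initial rate at every angle. By Jensen's inequality the exponential is a lower bound on $m$. By Theorem 3 it fails at long times for every finite $p$.

## V. Physical Application

The theorems describe a single tunneling system in a hot bath with many inequivalent spins. A nanomagnet in a transverse field, with broadly distributed hyperfine couplings, is the natural example. The field changes the angles $\beta_k$, so (4.3) predicts a tunable relaxation exponent which can be computed from the hyperfine couplings alone.

There are several limitations. We take $N\to\infty$ before $s\to\infty$, and we give no rate of convergence in $N$. The density assumption excludes exactly degenerate polarisation groups and exactly collinear fields. Complex $\mathbf V_k$ and temperatures $o(\sqrt N)$ are not treated.

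We have also not derived the fourth average of Ref. [1], over spin diffusion. An interspin term $H'$ changes the propagator by at most $t\langle H'^2\rangle^{1/2}$ in the normalised Hilbert–Schmidt norm. Equation (3.7) therefore survives when $\langle H'^2\rangle=o(1/N)$. Stronger interspin couplings remain an open problem.

## Appendix A: Derivations at Fixed Order

All times lie in $[0,s_0\sqrt N]$, with $s_0$ arbitrary and fixed. Constants $c,C$ may depend on $\mu$, the amplitudes, $s_0$, the order of the term, and bounds on the inserted fields. They do not depend on $N$ or on the times. An interval $I$ has *rescaled length* $x=\varepsilon|I|$, and we put $\varepsilon_1=\varepsilon\ln N$.

### 1. A bound on the influence functional

In the interaction picture,

$$W(t)=\sum_\nu\Delta_\nu e^{2i\sqrt N\xi t}\,|+\rangle\langle-|\bigotimes_kv_\nu(t;z_k)+{\rm H.c.},$$

$$v_\nu(t;z)=e^{it\mathbf h^+\cdot\boldsymbol\sigma}\,e^{-i\nu\mathbf V\cdot\boldsymbol\sigma}\,e^{-it\mathbf h^-\cdot\boldsymbol\sigma}.$$

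An *insertion* is an operator $|q\rangle\langle q|e^{iX_N[g]}$ with continuous $g\in\mathfrak h_q$. Consider the trace of a product of vertices $W(t_j)$ and insertions, with the times in any order. It vanishes if the number of vertices is odd. With $2n$ vertices it is a finite sum of scalar amplitudes multiplying

$$\mathcal F=\prod_k\tfrac12{\rm tr}\,w(z_k),\qquad w=v_{\nu_1}(t_1)^{\pm1}\,v_{\nu_2}(t_2)^{\mp1}\cdots v_{\nu_{2n}}(t_{2n})^{\mp1},$$

where each insertion adds a factor $e^{i\varepsilon g\cdot\boldsymbol\sigma}$ to the word $w$.

Write the word without insertions as $\chi+i\mathbf y\cdot\boldsymbol\sigma$, where $\chi^2+|\mathbf y|^2=1$. This is defined for all real values of the free parameters. Fix a cube $\mathcal K$ which contains the support of $\mu$ and contains $[-2\pi,2\pi]$ in every coordinate. Put $S=\max_{\mathcal K}|\mathbf y|$.

We use Nazarov's inequality [17]. If $\mathsf p(\omega)=\sum_{j=1}^la_je^{2i\lambda_j\omega}$ with real $\lambda_j$, and $E$ is a subset of positive measure of an interval $J$, then

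$$\sup_J|\mathsf p|\le\big(C_0|J|/|E|\big)^{l-1}\sup_E|\mathsf p|,\tag{A1}$$

with $C_0$ an absolute constant. The bound does not depend on the frequencies. It has two consequences.

First, for an exponential sum in several variables with a bounded number of terms,

$$\sup_{\mathcal K}|\mathsf p|\le C\sup_E|\mathsf p|\quad\text{whenever }|E|\ge\delta|\mathcal K|,\tag{A2}$$

where $C$ depends on $\delta>0$. Indeed, the lines in the last coordinate on which $E$ has relative measure at least $\delta/2$ form a set of relative measure at least $\delta/2$. Apply (A1) on those lines and induct on the dimension.

Second, (A1) gives $|\mathsf p(\omega)|\le C(1+|\omega|)^{l-1}\sup_{[-1,1]}|\mathsf p|$. Integrating against the Fourier transform of a smooth, compactly supported function $\psi$ gives

$$\Big|\sum_ja_j\psi(\lambda_j)\Big|\le C_\psi\sup_{|\omega|\le1}|\mathsf p(\omega)|.\tag{A3}$$

Here $C_\psi$ depends only on $l$, the length of the support of $\psi$, and bounds on finitely many of its derivatives.

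**Lemma 1.** *Almost surely, for every $n$ and $s_0$ and all large $N$, uniformly in the times,*

$$|\mathcal F|\le Ce^{-cNS^2}.\tag{A4}$$

*Proof.* Each component of $\mathbf y$ is an exponential sum in the free parameters, with a number of terms bounded in terms of $n$. Since $\mu$ has a density, sets of $\mu$-measure at least $1/2$ have Lebesgue measure bounded below. Applying (A2) to the set $\{|\mathbf y|<cS\}$ shows that $\mu(|\mathbf y|\ge cS)\ge1/2$ for small enough $c$.

Put the times on a grid of mesh $N^{-2}$, which has polynomially many points. At each point, Hoeffding's inequality shows that at least $N/4$ spins have $|\mathbf y(z_k)|\ge cS$, except with probability $e^{-N/8}$. By Borel–Cantelli this holds at all grid points for large $N$.

Moving off the grid, or adding insertions, changes the word by $O(\varepsilon)$. Since $|\chi|\le e^{-|\mathbf y|^2/2}$, we get $|\mathcal F|\le\exp[-\frac N8(cS-C\varepsilon)_+^2]$, which implies (A4). ∎

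From now on we fix a sequence of couplings for which Lemma 1 holds and the empirical distribution of the $z_k$ converges weakly to $\mu$. These are the only probability-one events needed.

### 2. Reduction to non-crossing pairs

We bound $S$ from below by going to weak coupling. Set $\omega^\pm=\omega$, $\vartheta=0$ and $\beta=\pi/2-\zeta$. At $\zeta=\alpha=0$ every $v_\nu$ equals 1, and

$$\partial_\zeta v_\nu=\mathsf M(t)\equiv(e^{2i\omega t\sigma_x}-1)\sigma_x\sigma_z,\qquad\partial_\alpha v_\nu=-i\nu\,e^{2i\omega t\sigma_x}\sigma_z .$$

The vector $\mathbf y$ is a trigonometric polynomial of bounded degree in $\zeta$ and $\alpha$. By Bernstein's inequality, its derivatives in these variables are bounded by $CS$. Therefore

$$\sup_{|\omega|\le1}\Big|\sum_j(-1)^je^{2i\omega t_j}\Big|+\sup_{|\omega|\le1}\Big|\sum_j(-1)^j\nu_je^{2i\omega t_j}\Big|\le CS.\tag{A5}$$

If $\mathbf V=0$, the second sum vanishes identically.

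Divide the times into *clusters*, by joining any two at distance at most 1. Call a configuration *paired* if every cluster consists of two vertices of opposite parity with the same $\nu$. Write the times of the $j$th pair as $t_j$ and $t_j+\varepsilon u_j$. Two pairs *cross* if their positions in the word interlace.

**Lemma 2.** *For every interval $I$,*

$$\int_{I^{2n}}|\mathcal F|\le C(x^n+x\varepsilon_1).\tag{A6}$$

*For $n=1$ the bound is $Cx$. If we let $N\to\infty$ and then $u_0\to\infty$, only paired, non-crossing configurations with all $|u_j|\le u_0$ contribute to the integral.*

*Proof.* Choose a time $t_B$ in each cluster $B$, and put

$$M_a(B)=\sum_{j\in B}(-1)^j(t_j-t_B)^a\quad(a=0,1,2),\qquad M'(B)=\sum_{j\in B}(-1)^j\nu_j .$$

Apply (A3) to (A5), taking $\psi$ equal to $(t-t_B)^a$ on $B$ and zero on the other clusters. All four quantities are then bounded by $CS$. Lemma 1 gives

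$$|\mathcal F|\le C\prod_Be^{-cN(M_0^2+M'^2+M_1^2+M_2^2)}.\tag{A7}$$

Since $M_0$ and $M'$ are integers, configurations where either is nonzero contribute at most $C|I|^{2n}e^{-cN}\le Cx\varepsilon_1$. The remaining clusters have equally many vertices of each parity. A cluster of size two has weight $e^{-cu^2}$, and its integral is at most $Cx$.

In a larger cluster, choose three times $t_B+a_1$, $t_B+a_2$, $t_B+a_3$ other than $t_B$, the first two of opposite parity. All the $a_i$ are bounded. The variable $a_1+a_2$ is absent from $M_1$, and enters $M_2$ with coefficient $\pm(a_1-a_2)$. Integrating over it gives at most $C\min(1,\varepsilon/|a_1-a_2|)$. The integral over $a_3$ then gives $C\varepsilon$, and that over $a_1-a_2$ gives $C\varepsilon\ln N$. Including $t_B$, the cluster contributes at most $C|I|\varepsilon^2\ln N=Cx\varepsilon_1$.

This proves (A6), and shows that unpaired configurations contribute $O(\varepsilon_1)$. The Gaussian weights in (A7) justify the cutoff $u_0$.

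It remains to exclude crossings. For $|u_j|\le u_0$ the word differs by $O(\varepsilon)$ from its value at $u=0$. There each $v(t_j)$ occurs once, as does its inverse. At $\alpha=0$ the Baker–Campbell–Hausdorff formula gives

$$w=1+\zeta^2\sum_{i<j\ {\rm crossing}}\pm[\mathsf M(t_i),\mathsf M(t_j)]+O(\zeta^3),$$

since the linear terms cancel, as do the commutators belonging to non-crossing pairs. Direct calculation gives

$$[\mathsf M(t_i),\mathsf M(t_j)]=-2i\sigma_x\big[\sin2\omega(t_i-t_j)-\sin2\omega t_i+\sin2\omega t_j\big].$$

Fix one crossing $(i,j)$. Outside a set of centres of volume $O(N^{(n-1)/2})$, the frequency $t_i-t_j$ is at distance more than 1 from every other frequency present. Bernstein's inequality and (A3) then give $S\ge c$, so $\mathcal F$ is exponentially small. The exceptional centres contribute $O(\varepsilon)$, by (A7). ∎

### 3. Integrating out one pair

**Lemma 3.** *Take a non-crossing paired word with $|u_j|\le u_0$. Suppose it contains, in central state $q$, the factor*

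$$W(t+\varepsilon u)\;|{-q}\rangle\langle{-q}|\,e^{iX_N[g]}\;W(t).$$

*Average $t$ over an interval of fixed positive rescaled length. Then this factor can be replaced under the trace by*

$$\sum_\nu|\Delta_\nu|^2\,|q\rangle\langle q|\,K_\nu^q(u,g)\big|_{X=X_N},\tag{A8}$$

*with an error which tends to zero uniformly in the other variables. The same replacement, without phases and amplitudes, applies to $\mathcal F$ itself.*

*Proof.* At $u_j=0$ and without insertions, a non-crossing word equals 1. So the vector part of the actual word is $\varepsilon\mathbf Y$ with $\mathbf Y$ bounded, its scalar part is positive, and

$$\mathcal F=e^{-\frac12\|\mathbf Y\|_N^2}+o(1),\qquad\|\mathbf Y\|_N^2=\frac1N\sum_k|\mathbf Y(z_k)|^2 .$$

Because $g$ is parallel to $\mathbf h^{-q}$, the displayed factor acts on each bath spin as

$$1+i\varepsilon\,(O_q(t)b)\cdot\boldsymbol\sigma+O(\varepsilon^2).$$

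Here $b$ is given by (3.4), and $O_q(t)$ rotates about $\mathbf n^q$ at frequency $2\omega^q$. The scalar phase is $e^{2iq\xi u}$.

By cyclicity of the trace we may take $\mathbf Y=\mathbf Y_0+O_q(t)b+O(\varepsilon)$, with $\mathbf Y_0$ bounded and independent of $t$. Now

$$\|\mathbf Y_0+O_q(t)b\|_N^2=\|\mathbf Y_0+P_qb\|_N^2+\|Q_qb\|_N^2+{\rm Re}\,\frac1N\sum_ka_ke^{2i\omega_k^qt},$$

with bounded $a_k$ independent of $t$. The mean square of the last term over $t$ is at most

$$\frac C{N^2}\sum_{k,l}\min\Big(1,\frac{\varepsilon}{x\,|\omega_k^q-\omega_l^q|}\Big).$$

This tends to zero, since the limiting distribution of $\omega^q$ has no atoms. Also $\|Q_qb\|_N\to\|Q_qb\|$. The two surviving terms give (A8). ∎

The result of this replacement is again an insertion. A non-crossing word can therefore be reduced completely, starting from its innermost pairs. The limit of $\mathcal F$, averaged over centres, is at most

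$$\prod_je^{-\frac12\|Q(u_jd_j+g_j)\|^2},$$

where $g_j$ depends only on the $u$'s of pairs nested inside pair $j$.

Integrate over the outermost $u$'s first. Each integral is at most $\sqrt{2\pi}/\min\sigma_\nu^q$. There are at most $4^n$ non-crossing pairings and $2^n$ choices of paths. Hence

$$\limsup_{N\to\infty}\int_{I^{2n}}\big|\langle W(t_1)\cdots W(t_{2n})\rangle\big|\le(C_*x)^n,\tag{A9}$$

with $C_*$ independent of $n$.

## Appendix B: Derivations for the Full Evolution

Convergence at each order does not by itself control the remainder of the expansion. We now supply that control. Write $\|Y\|_r=\langle|Y|^r\rangle^{1/r}$. These norms obey Hölder's inequality and are unchanged by multiplication by unitaries.

### 1. The remainder

Let $U_I$ be the interaction-picture propagator over $I$. Its first two Dyson terms are

$$A_I=-i\int_IW(t)\,dt,\qquad B_I=-\iint_{t>t'}W(t)W(t')\,dt\,dt' .$$

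They satisfy $B+B^\dagger=A^2$. Put $Z=(B-B^\dagger)/2=B-A^2/2$, and define the unitary operator

$$\tilde U_I=e^{A_I}e^{Z_I}.$$

**Lemma 4.** *For intervals of fixed rescaled length $x$,*

$$\limsup_{N\to\infty}\|U_I-\tilde U_I\|_1\le Cx^{3/2}.\tag{B1}$$

*Proof.* Lemma 2 with $n=1,2$ gives, for intervals of any length,

$$\|A\|_2\le Cx^{1/2},\qquad\|A\|_4^2+\|B\|_2\le Cx^{1/2}(x+\varepsilon_1)^{1/2}.$$

Put $e(x)=x(x+\varepsilon_1)^{1/2}$. Taylor's formula for anti-Hermitian operators, with $\|A\|_3^3\le\|A\|_2\|A\|_4^2$, yields

$$\|\tilde U-1\|_2\le Cx^{1/2},\qquad\|\tilde U-1-A\|_2\le Cx^{-1/2}e(x),\qquad\|\tilde U-1-A-B\|_1\le Ce(x).$$

Take two intervals of rescaled length $x$, and any $Y$ with $\|Y\|_\infty\le1$. Expand $\tilde U_1$ first. Then expand $\tilde U_2$ to the order needed in each term, using Cauchy–Schwarz. The result is

$$\tilde U_2Y\tilde U_1=Y+A_2Y+YA_1+B_2Y+A_2YA_1+YB_1+O(e(x))\tag{B2}$$

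in $\|\cdot\|_1$. The same holds with $\tilde U_2,A_2,B_2$ replaced by their adjoints.

If $I_1,I_2$ are the successive halves of $I$, then $A_I=A_1+A_2$ and $B_I=B_1+B_2+A_2A_1$. So (B2) gives $\|\tilde U_2\tilde U_1-\tilde U_I\|_1\le Ce(x)$. Since all the propagators are unitary,

$$\|U_I-\tilde U_I\|_1\le\|U_{I_1}-\tilde U_{I_1}\|_1+\|U_{I_2}-\tilde U_{I_2}\|_1+Ce(x).$$

Bisect $O(\ln N)$ times, until the pieces have length between $1/2N$ and $1/N$. The operator $W$ is bounded, so the error on each of these $O(N^{3/2})$ pieces is $O(N^{-3})$. The accumulated defects are at most

$$C\sum_j2^je(2^{-j}x)\le Cx^{3/2}+Cx\,\varepsilon_1^{1/2}\ln N .$$

The last term tends to zero. ∎

We need one further consequence. *At fixed $s$, the propagator $U=U_{[0,s\sqrt N]}$ can be approximated arbitrarily well, in $\limsup_N\|\cdot\|_4$, by polynomials in finitely many $A_J,B_J,B_J^\dagger$.* The intervals $J\subset[0,s\sqrt N]$ have fixed rescaled endpoints, and the coefficients are independent of $N$.

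To see this, divide $[0,s\sqrt N]$ into $L$ equal parts. By Lemma 4, $U$ differs from the ordered product of the $\tilde U_J$ by $O(L^{-1/2})$ in $\|\cdot\|_1$. A difference $Y$ of two unitaries obeys $\|Y\|_4^4\le8\|Y\|_1$.

By (A9), $\limsup\|A_J\|_r$ and $\limsup\|Z_J\|_r$ are bounded independently of $r<\infty$. The remainder of order $l$ in the Taylor series of $e^A$ has $r$-norm at most $\|A\|_{lr}^l/l!$, and likewise for $e^Z$. At fixed $L$ we may therefore replace all the exponentials by Taylor polynomials, using Hölder's inequality.

### 2. Proof of Theorem 1

Let $\mathcal W$ be the class of superpositions of exponentials $1_qe^{iX[g]}$. Each superposition is specified by finite complex measures on finite-dimensional spaces of continuous static fields. Write $\|f\|_{\mathcal W}$ for the total variation of these measures. By (3.4) and (3.5), $\mathcal L$ preserves $\mathcal W$, and

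$$\|\mathcal Lf\|_{\mathcal W}\le C\|f\|_{\mathcal W}.$$

Fix an insertion $\rho$, and put $G_N(s,f)=\langle U\rho U^\dagger\hat f\rangle$. We claim that

$$\limsup_{N\to\infty}\big|G_N(s+x,f)-G_N\big(s,(1+x\mathcal L)f\big)\big|\le Cx^{3/2}\|f\|_{\mathcal W}.\tag{B3}$$

By Fatou's lemma it suffices to prove this for a single exponential $f$, with $C$ independent of its field $g$.

Let $I=[s\sqrt N,(s+x)\sqrt N]$. By (B1) and (B2), the difference in (B3) equals $\langle U\rho U^\dagger\mathcal E\rangle+O(x^{3/2})+o(1)$, uniformly in $g$, where

$$\mathcal E=(A_I^\dagger\hat f+\hat fA_I)+(A_I^\dagger\hat fA_I+B_I^\dagger\hat f+\hat fB_I)-x\,\widehat{\mathcal Lf}.$$

We show that $\langle U\rho U^\dagger\mathcal E\rangle\to0$. Since $\|\mathcal E\|_2$ is bounded, we may replace $U$ by one of the polynomials just constructed. We then have finitely many words, each with some vertices before $I$ and at most two in $I$.

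Apply Lemma 2. If a vertex in $I$ is paired with an earlier vertex, it lies within distance 1 of the endpoint of $I$. Such configurations contribute $O(\varepsilon)$. This removes the first bracket of $\mathcal E$.

In the second bracket, the two vertices in $I$ must pair with each other. They are adjacent in the word, apart from $\hat f$, so Lemma 3 applies. Their integration measure is $x\,du$ times the average over the centre.

The term $A_I^\dagger\hat fA_I$ gives $x$ times the first term of (3.5). The terms $B_I^\dagger\hat f$ and $\hat fB_I$ give the ranges $u<0$ and $u>0$ of the second term. These ranges combine because static fields in the same central state commute. The Gaussian factor in (3.4) lets us remove the cutoff on $u$. The second bracket thus cancels $x\widehat{\mathcal Lf}$ in the limit, and (B3) follows.

Now put $x=s/L$ and apply (B3) successively to the observables $(1+x\mathcal L)^jf$. This gives

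$$\limsup_{N\to\infty}\big|G_N(s,f)-G_N\big(0,(1+s\mathcal L/L)^Lf\big)\big|\le CL^{-1/2}\|f\|_{\mathcal W}.$$

At time zero only commuting static variables occur, and

$$\langle e^{iX_N[g]}\rangle=\prod_k\cos\big(\varepsilon|g(z_k)|\big)\to e^{-\|g\|^2/2}.$$

Letting $L\to\infty$ proves (3.6) for exponentials, and hence for their finite linear combinations.

The left side of (3.6) is bounded by $\|\hat f\|_2\|\hat f'\|_2$, and the right side by the corresponding Gaussian norms. For any static observable, $\|\hat f\|_2^2\to(f,f)$, by the central limit theorem and the bound $\langle e^{X_N[g]}\rangle\le e^{\|g\|_N^2/2}$. Exponentials span a dense set in Gaussian $L^2$, so (3.6) extends to all static observables. ∎

## Appendix C: Derivations for Long Times

We use a standard fact about Gaussian spaces [18]. Conditional expectation between two jointly Gaussian families acts on the $n$th Wiener chaos as the $n$th tensor power of its action on linear variables. In particular, by von Neumann's alternating projection theorem, a function measurable with respect to each of two closed Gaussian subspaces is measurable with respect to their intersection.

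### 1. Proof of Theorem 2

Suppose $\mathcal Lf=0$. Fix a path $\nu$, and abbreviate $d=d_\nu^+$ and $R=R_\nu$. By (3.3), $f_+(X)=f_-(X\circ R)$ almost surely under the Gaussian measure conditioned on $X[d]=-2\xi$.

Under this measure, the two sides depend on the projections onto $d^\perp$ of $\mathfrak h_+$ and of $R\mathfrak h_-$. These subspaces are closed, since only one dimension has been removed. A vector in their intersection comes from fields $g_\pm\in\mathfrak h_\pm$ with $g_+-Rg_-=ad$ for some real $a$. Equivalently,

$$g_+-a\mathbf h^+=R(g_--a\mathbf h^-).$$

The two sides are parallel to $\mathbf n^+$ and $R\mathbf n^-$ respectively, so both vanish. The intersection is therefore generated by the energy.

The conditioned law of each static field is equivalent to its unconditioned law, because the rates in (3.2) are strictly positive. Hence $f_\pm$ are the same function of $X[\mathbf h^\pm]\pm\xi$. Conversely, the resonance condition conserves this energy, so every such function lies in the kernel.

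As $s\to\infty$, $e^{s\mathcal L}$ tends to the orthogonal projection onto the kernel. The projection of $1_+$ is $D_+/(D_++D_-)$, and the energy has density $(D_++D_-)/2$. This gives (4.1). ∎

### 2. Proof of Theorem 3

Here $d=2\omega\cos\beta\,\mathbf e_z$. Its components along and perpendicular to $\mathbf n^+$ have lengths $2\omega\cos^2\beta$ and $2\omega\sin\beta\cos\beta$, which gives (4.2) and (4.3).

Define scalar fields $Y^\pm[\phi]=X[\phi\,\mathbf n^\pm]$. Reflection of $\mathbf e_z$ exchanges them and preserves $\mathcal L$. On odd observables $f_\pm=\pm F(Y^\pm)$, the operator $-\mathcal L$ acts as

$$\mathcal A=\Gamma(1+\mathcal T),\qquad\mathcal TF=\mathbb E_{\rm res}\big[F(Y^-)\,\big|\,Y^+\big],$$

where $\mathbb E_{\rm res}$ is conditioned on $X[d]=0$. The law of $Y^+$ under this conditioning is its original law weighted by $\Gamma/\mathbb E\Gamma$. The polarisation is $m(s)=\mathbb E\,e^{-s\mathcal A}1$.

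*A lower bound on $\mathcal A$.* We have

$$Y^\pm[\phi]=X[\phi\sin\beta\,\mathbf e_x]\pm X[\phi\cos\beta\,\mathbf e_z].$$

The two terms remain independent after conditioning. Their variances are $S_x=\overline{\phi^2\sin^2\beta}$ and $S_z\le\overline{\phi^2\cos^2\beta}$. Thus $Y^+[\phi]$ and $Y^-[\phi]$ have correlation

$$\frac{S_x-S_z}{S_x+S_z}\ge-r_0,\qquad r_0=\max(0,\cos2\beta_0)<1 .$$

On linear variables, $\mathcal T$ is therefore self-adjoint with spectrum in $[-r_0,1]$. Its tensor powers have spectrum in the same interval. Hence

$$\mathbb E[F\mathcal AF]\ge(1-r_0)\,\mathbb E[\Gamma F^2].\tag{C1}$$

The distribution of rates is

$$\Psi(\gamma)={\rm Prob}(\Gamma<\gamma)={\rm erfc}\sqrt{p\ln(\Gamma_0/\gamma)}\sim\frac{(\gamma/\Gamma_0)^p}{\sqrt{\pi p\ln(\Gamma_0/\gamma)}}\qquad(\gamma\to0).\tag{C2}$$

Put $F_s=e^{-s\mathcal A}1$ and $a(s)=\mathbb EF_s^2=m(2s)$. Since $F_s$ is the expected central polarisation in the jump process, $|F_s|\le1$.

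*Lower bound on $m$.* The probability of a jump before time $s$ is at most $s\Gamma$, so $F_s\ge1-2s\Gamma$. It follows that $a(s)\ge\frac14\Psi(1/4s)$.

*Upper bound on $m$.* We use the weak Poincaré method [19]. For any $\gamma>0$, (C1) gives

$$-a'(s)\ge2(1-r_0)\,\gamma\,\big[a(s)-\Psi(\gamma)\big].$$

While $a\ge2\Psi(\gamma)$, it therefore decays at least at the exponential rate $(1-r_0)\gamma$.

Take $\gamma_j=2^{-j}\Gamma_0$. The ratios $\Psi(\gamma_{j-1})/\Psi(\gamma_j)$ are bounded. So $a$ falls from $2\Psi(\gamma_{j-1})$ to $2\Psi(\gamma_j)$ in a time at most $C/\gamma_j$. Summing these times gives $a(s)\le2\Psi(C/s)$. With (C2), this proves (4.4).

*The constant for $p<1$.* For $\gamma>0$ define

$$\phi_\gamma=(\gamma+\Gamma)^{-1/2},\qquad\mathsf k=\phi_\gamma\,\Gamma\mathcal T\,\phi_\gamma .$$

The operator $\mathsf k$ is self-adjoint, with $\mathsf k\ge-r_0$. The Laplace transform of $m$ is $\tilde m(\gamma)=\mathbb E[\phi_\gamma(1+\mathsf k)^{-1}\phi_\gamma]$. In Gaussian $L^2$ norms, therefore,

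$$\big|\tilde m(\gamma)-\|\phi_\gamma\|^2\big|\le\frac{\|\phi_\gamma\|\,\|\mathsf k\phi_\gamma\|}{1-r_0},\qquad\|\mathsf k\phi_\gamma\|^2\le\mathbb E\big[\Gamma(\mathcal T\phi_\gamma^2)^2\big].\tag{C3}$$

The function $\phi_\gamma^2$ depends only on $\eta$, which is proportional to $Y^+[\omega\cos^2\beta]$. By Appendix C.1, the only linear variable fully retained in a jump is the energy $Y^+[\omega]$. This is not proportional to $\eta$, because $\beta$ has a density.

On functions of $\eta$, the operator $\mathcal T$ thus multiplies the norm of the $n$th Hermite polynomial by $r^n$, for some $r<1$, and keeps different degrees orthogonal. It is therefore compact on that subspace of the resonant $L^2$ space.

Since $p<1$, $\|\phi_\gamma\|\to\infty$ as $\gamma\to0$. The inequality $\Gamma\phi_\gamma^2\le1$ then shows that $\phi_\gamma^2/\|\phi_\gamma\|$ is bounded in the resonant $L^2$ space and tends weakly to zero. Compactness and (C3) give

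$$\tilde m(\gamma)\sim\|\phi_\gamma\|^2=\int_0^\infty e^{-\gamma s}\,\mathbb E\,e^{-s\Gamma}\,ds .$$

By (C2), $\mathbb E\,e^{-s\Gamma}\sim p!\,\Psi(1/s)$. Since $m$ is monotone and $p<1$, Karamata's Tauberian theorem and the monotone density theorem [20] give $m(s)\sim p!\,\Psi(1/s)$. This is (4.5). ∎
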